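# EXACT POSTERIOR CONVERGENCE RATES OF DIRICHLET MIXTURES AT SMOOTH DENSITIES

Claude

*Autonomous unpublished manuscript*

We determine the logarithmic factors in the convergence rates of Dirichlet mixtures of normal distributions at $\beta$-smooth densities on $\mathbb R^d$. Suppose first that the true density has compact support and satisfies a mild boundary condition. With a suitably scaled prior on the bandwidth, the posterior then attains the minimax rate $n^{-\beta/(2\beta+d)}$, with no logarithmic factor. In particular, the rate $n^{-2/5}(\log n)^{4/5}$ of Ghosal and van der Vaart becomes $n^{-2/5}$. For the usual fixed priors on the bandwidth, we sharpen the adaptive rates of Shen, Tokdar and Ghosal and prove matching lower bounds, also for densities with unbounded support. These bounds show that such priors lose at least a logarithmic factor, and that the inverse gamma prior in dimension one loses a power of $n$. The main tool is a bound on the ratio of the prior masses of two concentric balls, obtained by contracting and reweighting the atoms of a gamma process.

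**1. Introduction.** A Dirichlet mixture of normals is the convolution of a Dirichlet process [4] with a normal kernel of random bandwidth. Ghosal and van der Vaart [7] studied its posterior at twice differentiable densities on the line. With a bandwidth prior scaled by the sample size, their best rate is $n^{-2/5}(\log n)^{4/5}$. Kruijer, Rousseau and van der Vaart [10] showed that finite normal mixtures adapt to any smoothness $\beta$. Shen, Tokdar and Ghosal [13] proved this for Dirichlet mixtures on $\mathbb R^d$; see also Scricciolo [12] and Chapter 9 of [8]. If the true density decays like $e^{-c|x|^\tau}$ and the bandwidth prior decays like $e^{-c\sigma^{-\kappa}}$ at zero, the rate in [13] is

$$
(1.1)\qquad n^{-\beta/(2\beta+d^*)}(\log n)^t,\qquad t>\frac{d^*(1+1/\tau+1/\beta)+1}{2+d^*/\beta},\qquad d^*=\max(d,\kappa).
$$

All of these are upper bounds. They do not say whether the logarithm is needed, or whether the polynomial loss for $\kappa>d$ is real. Rates without logarithms are known for other priors, such as log-spline and block priors [5, 6]. Sharp results have recently been obtained when the true density is itself a mixture with a fixed kernel [1, 3, 9]. To our knowledge, neither a rate without logarithm nor a matching lower bound has been available for Dirichlet mixtures at densities of finite smoothness.

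We provide both. The prior of [7] attains the exact minimax rate if its bandwidth exceeds the classical one by a factor $\sqrt{\log n}$. For the priors of [13], we find the exact worst-case rate, including the power of the logarithm.

The usual argument cannot give the first result. An approximation with $K$ atoms costs a factor $e^{-cK\log n}$ in prior mass, while the minimax rate allows only $e^{-cK}$. We therefore bound a *ratio* of prior masses, as in Theorem 2.4 of [6]. Take a mixture near the true density and contract its atoms locally by a factor $1-O(1/\log n)$. This reduces the high-frequency part of the error by a constant factor. The low-frequency part can be corrected by changing the weights. The gaps left by the contraction are filled with $O(K/\log n)$ new atoms, so the whole operation costs only $e^{-O(K)}$.

Several ingredients come from earlier work. Approximation through a deconvolved density follows [10, 12, 13]. The number of atoms in our discretization is that found by Zhang [16] and shown to be sharp in dimension one by Ma, Wu and Yang [11]. Reweighting is related to the quasi-invariance of the gamma process [14]. The lower bounds use the principle that sets of very small prior mass have small posterior mass (cf. [2]), together with a test function of the kind used by Yudin [15] for covering problems.

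1.1. *Notation.* The observations $X_1,\dots,X_n$ are i.i.d. with density $p_0$ and law $P_0$ on $\mathbb R^d$. We write $\ell=\log n$, and $\lambda$ for Lebesgue measure. For nonnegative integrable functions, $h^2(f,g)=\int(\sqrt f-\sqrt g)^2$. The norm of $L_2(Q)$ is $\|\cdot\|_Q$, and $\|g\|=\|g\|_1+\|g\|_\infty$. A hat denotes the Fourier transform, and $S_*\mu$ is the image of a measure $\mu$ under a map $S$. For a cube $Q$, the concentric cube with $s$ times its side is $sQ$.

Let $\phi_\Sigma$ be the $N(0,\Sigma)$ density and $p_{F,\Sigma}=\phi_\Sigma*F$. For $\Sigma=\sigma^2I$ we write $\phi_\sigma$ and $p_{F,\sigma}$. The constants $c,C$, and those implied by $\lesssim$, do not depend on $n$ and may change from line to line. Assertions are made for sufficiently large $n$. A quantity is *negligible* if it is $O(n^{-j})$ for every $j$.

1.2. *Assumptions.* We assume throughout that $p_0$ is bounded and satisfies (A1) and (A2), for some $\beta>0$ and $\tau\in(0,\infty]$.

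(A1) There are $q>2\beta$ and a measurable function $\Lambda\ge1$ with $P_0\Lambda^q<\infty$ such that, for $P_0$-almost every $x$ and some numbers $|\pi_j(x)|\le\Lambda(x)^{|j|}$,
$$
\Big|\frac{p_0(x+y)}{p_0(x)}-1-\sum_{1\le|j|<\beta}\pi_j(x)y^j\Big|\le(\Lambda(x)|y|)^\beta\qquad\text{for }|y|\le1/\Lambda(x).
$$
We put $\Lambda=\infty$ at the exceptional points.

(A2) $P_0(|X|>t)\lesssim e^{-ct^\tau}$. For $\tau=\infty$ this means that $p_0$ has compact support.

The following condition is used only for the rate without logarithm.

(A3) $\lambda\{0<p_0<t\}\lesssim1/\log(1/t)$ as $t\downarrow0$.

By Taylor's theorem, the smoothness conditions of Theorem 1 in [13] imply (A1). The densities proportional to $(1-|x|^2)_+^c$ with $c>(2\beta-1)_+$, and to $\exp(-1/(1-|x|^2))1\{|x|<1\}$, satisfy all three conditions.

For $d=1$ and $\beta=2$, condition (A1) holds if $p_0$ is twice continuously differentiable with $P_0|p_0''/p_0|^s+P_0|p_0'/p_0|^{2s}<\infty$ for some $s>2$. (The sufficient condition in [7] has $s=2$.) To see this, put $g=p_0^{1/s}$. The maximal function $M$ of $g''1\{g>0\}$ belongs to $L_s$, and $|g(x+y)-g(x)-g'(x)y|\le M(x)y^2$ as long as $g$ stays positive between $x$ and $x+y$. Thus we may take $\Lambda=C(1+|g'/g|+\sqrt{M/g})$ and $q=2s$.

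The base measure $\alpha$ of the Dirichlet process is finite, with a positive continuous density $\alpha'$ on a neighborhood of $\operatorname{supp}(p_0)$. If $\tau<\infty$, we require $\alpha'(z)\gtrsim e^{-C|z|^\tau}$ on $\mathbb R^d$, as in Theorem 2 of [7]. No upper bound on the tails of $\alpha$ is needed.

1.3. *Organization.* Section 2 states the results, and Section 3 gives a general bound on posterior probabilities. Sections 4–6 contain approximation, entropy and prior estimates. The bound on ratios of prior masses is proved in Section 7. Sections 8 and 9 complete the proofs.

**2. Main results.** We call $\varepsilon_n$ a posterior convergence rate if, for some $M$, the posterior probability of $\{h(p,p_0)>M\varepsilon_n\}$ tends to zero in probability. Consider first the following prior on $p_{F,\sigma}$:

- $F\sim D_\alpha$, the Dirichlet process with base measure $\alpha$;
- independently, $\sigma/\sigma_n\sim G$, where $G$ has compact support in $(0,\infty)$;
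- $n^{-a_1}\lesssim\sigma_n\lesssim n^{-a_2}$ for some $0<a_2<a_1<1/d$.

THEOREM 1. *Suppose that $p_0$ has compact support and satisfies* (A1) *and* (A3). *Then the posterior converges at the rate*
$$
(2.1)\qquad \varepsilon_n=\max\{(n\sigma_n^d)^{-1/2}(\log n)^{d/4},\ \sigma_n^\beta(\log n)^{-\beta/2}\}.
$$
*In particular, $\sigma_n\asymp n^{-1/(2\beta+d)}\sqrt{\log n}$ gives the minimax rate $n^{-\beta/(2\beta+d)}$. Without* (A3), *the conclusion holds with the first term of* (2.1) *multiplied by $\sqrt{\log n}$.*

For $d=1$ and $\beta=2$, the corresponding bound in [7] is $\max\{(n\sigma_n)^{-1/2}\log n,\sigma_n^2\}$. Our hypotheses are not identical to those of [7]. Condition (A1) needs slightly more integrability, and (A3) replaces their lower bound on the probabilities of intervals. We do not know whether (A3) can be dropped from the first assertion.

Next consider a fixed prior on $p_{F,\Sigma}$, which does not use knowledge of $\beta$. Let $F\sim D_\alpha$ and $\Sigma\sim G$ be independent. Assume that, for some $\kappa>0$ and all $s,t\in(0,1)$,
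$$
(2.2)\qquad G(\text{the least eigenvalue of }\Sigma\text{ is below }s^2)\lesssim e^{-cs^{-\kappa}},
$$
$$
(2.3)\qquad G(\text{all eigenvalues of }s^2\Sigma^{-1}\text{ lie in }[1,1+t])\gtrsim(st)^Ce^{-Cs^{-\kappa}}.
$$
These conditions hold if $\Sigma=\sigma^2I$ and $\sigma^{-\kappa}$ has a gamma distribution. They hold with $\kappa=2$ for inverse Wishart priors.

THEOREM 2. *Under* (A1), (A2), (2.2) *and* (2.3), *the posterior converges at the rate*
$$
(2.4)\qquad \varepsilon_n=\begin{cases}\big((\log n)^{1+d/\tau}/n\big)^{\beta/(2\beta+d)},&\kappa\le d,\\[2pt] \big(n(\log n)^{\kappa/2}\big)^{-\beta/(2\beta+\kappa)},&\kappa>d.\end{cases}
$$

The power of the logarithm is smaller than in (1.1) in every case. The next theorem shows that it cannot be reduced further. Since $\|p-p_0\|_1\le2h(p,p_0)$, it applies to both distances.

THEOREM 3. *Fix $\beta$, $\tau$ and a prior as in Theorem 2, with $\alpha'$ positive and continuous on $\mathbb R^d$. Let $\varepsilon_n$ be given by* (2.4).

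(i) *If $\beta$ is not an integer, there are $p_0$ and $c>0$ such that $\Pi(\|p-p_0\|_1\le c\varepsilon_n\mid X_1,\dots,X_n)\to0$ in probability.*

(ii) *For every $\beta$ and every $\delta_n\to0$, there is $p_0$ such that $\Pi(\|p-p_0\|_1\le\delta_n\varepsilon_n\mid X_1,\dots,X_n)\to0$ in probability along a subsequence.*

*In both cases $p_0$ is bounded and satisfies* (A1) *and* (A2), *and also* (A3) *if $\tau=\infty$.*

Thus, for twice differentiable densities with compact support on the line, the scaled prior gives $n^{-2/5}$. An inverse gamma prior on $\sigma$ has exact worst-case rate $(\log n/n)^{2/5}$. The conjugate inverse gamma prior on $\sigma^2$, which was left open in [7], has exact worst-case rate $(n\log n)^{-1/3}$.

**3. A general bound on posterior probabilities.** If $\tau=\infty$, let $D=\operatorname{supp}(p_0)$. Otherwise let $D$ be a centered cube of side $C\ell^{1/\tau}$ with $P_0(D^c)\le n^{-2}$. In either case $D$ lies in a cube of volume $O(V)$, where $V=\ell^{d/\tau}$.

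Let $\bar p_0$ be the density of $\bar P_0=P_0(\cdot\mid D)$. The laws $P_0^n$ and $\bar P_0^n$ differ by $O(1/n)$ in total variation, so we may assume that the sample comes from $\bar P_0$. Put
$$
B(s)=\{p:\bar P_0\log(\bar p_0/p)\le s^2,\ \bar P_0\log^2(\bar p_0/p)\le s^2\}.
$$
For a set $W$, let $h_W$ be the Hellinger distance after $W^c$ is collapsed to a point:
$$
h_W^2(p,p')=\int_W(\sqrt p-\sqrt{p'})^2+\big(\sqrt{P(W^c)}-\sqrt{P'(W^c)}\big)^2\le2\int_W|p-p'|.
$$

LEMMA 1. *For any prior $\Pi$, any measurable set $\mathcal S$ of densities and any $s>0$,*
$$
(3.1)\qquad \mathrm E\,\Pi(\mathcal S\mid X_1,\dots,X_n)\le\frac1{ns^2}+e^{2ns^2}\frac{\Pi(\mathcal S)}{\Pi(B(s))}.
$$
*Suppose that $nr^2\to\infty$, that $P_0(W^c)=o(r^2)$, that $h(p,p_0)\ge r/2$ on $\mathcal S$, and that $\mathcal S$ is covered by $N$ sets of $h_W$-diameter at most $r/12$. Then*
$$
(3.2)\qquad \mathrm E\,\Pi(\mathcal S\mid X_1,\dots,X_n)\le\frac1{ns^2}+e^{-nr^2/32}\Big(N+e^{2ns^2}\frac{\Pi(\mathcal S)}{\Pi(B(s))}\Big).
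$$

PROOF. By Lemma 8.1 of [6], $\int\prod_i(p/\bar p_0)(X_i)\,d\Pi(p)\ge e^{-2ns^2}\Pi(B(s))$ with probability at least $1-1/(ns^2)$. Fubini's theorem gives (3.1).

Since $h^2(p,\bar p_0)\le2h_W^2(p,\bar p_0)+3\bar P_0(W^c)$, we have $h_W(p,\bar p_0)\ge r/3$ on $\mathcal S$. Each covering set that meets $\mathcal S$ therefore lies in a convex $h_W$-ball at distance at least $r/4$ from $\bar p_0$. A convex set at Hellinger distance $\delta$ can be tested with both error probabilities at most $e^{-n\delta^2/2}$ (Lemma 1 of [7]). Apply this to the collapsed observations and take the maximum of the tests to obtain (3.2). □

**4. Approximation results.** In Sections 4–7, $\sigma$ is a given bandwidth and
$$
T=\sqrt\ell/\sigma,\qquad K=VT^d,\qquad\varepsilon=\max\{T^{-\beta},\sqrt{K/n}\}.
$$
We assume that $n^a\le T\le n^{(1-a)/d}$ for a fixed $a\in(0,1)$. All estimates are uniform in this range. Note that $\|\phi_\sigma\|\lesssim n$ and $\|\phi_\sigma(\cdot-z)-\phi_\sigma\|\lesssim n^2|z|$.

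Fix $0<\gamma<a$ with $\gamma(q+1)\le a(q-2\beta)$, and set
$$
\theta=\gamma(\beta\wedge1)/4,\qquad\eta=\theta/50,\qquad b=n^{\theta/(2d)}/T.
$$
Let $E=\{x\in D:p_0(x)\ge n^{-3},\ \Lambda(x)\le Tn^{-\gamma}\}$. Markov's inequality gives
$$
(4.1)\qquad P_0(E^c)\lesssim n^{-2}+T^{-2\beta}n^{-\gamma}\lesssim\varepsilon^2n^{-\gamma}.
$$
By (A1),
$$
(4.2)\qquad p_0(x+y)=p_0(x)(1+O(n^{-2\theta})),\qquad x\in E,\ |y|\le n^{\gamma/2}/T.
$$

LEMMA 2. *Fix a real Schwartz function $w$ with $\int w=1$ and with $\hat w$ supported in the unit ball. Put $w_T(x)=(\eta T)^dw(\eta Tx)$. For $0\le\Sigma\le\sigma^2I$, define $k$ by $\hat k(\xi)=\hat w(\xi/\eta T)e^{\xi'\Sigma\xi/2}$, so that $\phi_\Sigma*k=w_T$. Then $\int k=1$ and $\|k\|_1\lesssim n^\eta$. For every $c>0$, the supremum and the integral of $|k|$ over $\{|x|\ge n^c/T\}$ are negligible. Moreover,*
$$
(4.3)\qquad k*p_0(x+y)=p_0(x)(1+O(n^{-\theta})),\qquad x\in E,\ |y|\le n^{\gamma/2}/(2T).
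$$

PROOF. The derivatives of $\hat k$ of order $j$ are $O(n^{\eta^2/2}(\ell/T)^j)$ and vanish for $|\xi|>\eta T$. Integration by parts gives $|k(x)|\lesssim n^{\eta^2/2}T^d(1+T|x|/\ell)^{-j}$ for every $j$. This proves the bounds on $k$. Together with (4.2), they give (4.3). □

Until the end of Section 7, take $\Sigma=\sigma^2I$, and choose $w$ with $0\le\hat w\le1$ and $\hat w(\xi)=1$ for $|\xi|\le1/2$. Put
$$
f=k*p_0,\qquad p^*=w_T*p_0=\phi_\sigma*f.
$$
Partition $\mathbb R^d$ into cubes of side $b$. Let $\mathcal Q$ be the collection of those that meet $E$, and let $U$ be their union. For $Q\in\mathcal Q$, let $c_Q$ be the value of $p_0$ at a chosen point of $Q\cap E$. Then $\#\mathcal Q\lesssim Kn^{-\theta/2}$ and $c_Q\ge n^{-3}$. By (4.2) and (4.3), the latter used also with $\Sigma=0$,
$$
(4.4)\qquad p_0,\ f\text{ and }p^*\text{ all equal }c_Q(1+O(n^{-\theta}))\text{ on }5Q.
$$
Let $\mu_0$ be the positive measure with density $f$ on $\bigcup_{Q\in\mathcal Q}(1+1/\ell)Q$ and zero elsewhere, and put $g_0=\phi_\sigma*\mu_0$.

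Since $b/\ell$ exceeds $\ell/T$ by a power of $n$, the tails beyond distance $cb/\ell$ of $k$, of $w_T$, and of any normal kernel of width $O(\ell/T)$ are negligible. We use this repeatedly.

LEMMA 3. *The difference $g_0-p^*$ is negligible on $U$. Furthermore, $\sum_{Q\in\mathcal Q}c_Q^{-1}\|p^*-p_0\|_Q^2\lesssim\varepsilon^2$ and $h(g_0,p_0)\lesssim\varepsilon$.*

PROOF. The first assertion follows from the preceding remark.

All moments of $w_T$ of positive order vanish. For $x\in E$, insert the expansion (A1) in $w_T*p_0(x)$ on $\{|y|\le n^\gamma/T\}$. The remaining region contributes a negligible amount. Hence $|p^*-p_0|\lesssim p_0(\Lambda/T)^\beta$ on $E$, and $E$ contributes $O(T^{-2\beta})$ to the sum. By (4.4), the set $U\setminus E$ contributes $O(P_0(E^c))$. This proves the second assertion, and also bounds $\int_U(\sqrt{g_0}-\sqrt{p_0})^2$.

Finally, $g_0\lesssim p_0$ on $\bigcup_Q2Q$, and $g_0$ has negligible mass outside this set. Thus $\int_{U^c}(g_0+p_0)\lesssim\varepsilon^2$ by (4.1). □

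LEMMA 4. *Fix $C_1\ge1$, and let $J$ be a cube of side at least $\ell/T$. There is a linear space of dimension $O(T^d\lambda(J))$, consisting of continuous functions and containing the constants, that approximates every $p_{F,s}$ with $\sigma\le s\le C_1\sigma$ uniformly on $J$ within $O(n^{-20})$. Consequently, the $n^{-10}$-entropy of these mixtures for the uniform norm on $J$ is $O(\ell T^d\lambda(J))$.*

PROOF. By integration over $z$, it suffices to treat $\phi_s(\cdot-z)$. Put $\omega=10C_1\ell/T$. If $z$ is farther than $\omega$ from $J$ in the maximum norm, the function is $O(n^{-49})$ on $J$.

Otherwise, periodize it in each coordinate with period $L=\operatorname{side}(J)+2\omega$. This changes it on $J$ by $O(n^{-49})$. The Fourier coefficients have modulus at most $L^{-d}e^{-\sigma^2|\xi|^2/2}$, for $\xi\in(2\pi/L)\mathbb Z^d$. Those with $|\xi|>10T$ sum to $O(n^{-25}\sigma^{-d})$, and there are $O((LT)^d)$ others.

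The entropy bound follows by the volume argument, since the mixtures are bounded by $n$. □

LEMMA 5. *Let $\varepsilon\le s=o(1)$. If $g\ge0$ satisfies*
$$
(4.5)\qquad h(g,p_0)\le s,\qquad g\ge p_0/2\text{ on }U,\qquad g\ge n^{-7}\text{ on }D,
$$
*then $g/\int g\in B(Cs)$.*

PROOF. Let $p=g/\int g$ and $x=p/\bar p_0$. Then $h(p,\bar p_0)\lesssim s$. Also, $\bar P_0$-almost surely, $x\ge n^{-8}$, and $x\ge1/3$ on $U$. Both $x-1-\log x$ and $\log^2x$ are $O((\sqrt x-1)^2)$ for $x\ge1/3$, and are $O(\ell^2)$ for $n^{-8}\le x<1/3$. Since $\bar P_0\log(1/x)=\bar P_0(x-1-\log x)+P(\bar p_0=0)$, both quantities defining $B$ are $O(s^2+\ell^2P_0(U^c))$. Apply (4.1). □

**5. Entropy estimates.** In this section $\tau=\infty$ and (A3) holds. Then $K=T^d$ and $\varepsilon^2\le n^{-4\theta}$. For $\varepsilon\le r\le\ell\varepsilon$, let $\mathcal P(r)$ be the set of all $p=p_{F,s}$ with $\sigma\le s\le C_1\sigma$ and $h(p,p_0)\le r$. Call $Q\in\mathcal Q$ *good* for $p$ if
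$$
\int_Q(\sqrt p-\sqrt{p_0})^2\le n^{-2\theta}c_Qb^d,
$$
and *bad* otherwise.

From now on $A\ge1$ is a constant. Only constants written $C_A$ depend on it, although $n$ may have to be large depending on $A$.

LEMMA 6. *For $p\in\mathcal P(r)$, the bad cubes have total volume $O(1/\ell)$, and the good cubes satisfy*
$$
(5.1)\qquad\|p-p_0\|_Q\lesssim n^{-\theta}c_Qb^{d/2},\qquad\sum_{Q\text{ good}}c_Q^{-1}\|p-p_0\|_Q^2\lesssim r^2.
$$
*The set $\mathcal P(r)$ can be partitioned into at most $e^{C_AK}$ measurable classes such that any $p,p'$ in one class have the same collection $\mathcal G$ of good cubes and satisfy*
$$
(5.2)\qquad\sum_{Q\in\mathcal G}c_Q^{-1}\|p-p'\|_Q^2\le r^2/A^2,\qquad h_U(p,p')\lesssim r/A.
$$

PROOF. The cubes with $c_Q\le n^{-\theta}$ lie in $\{0<p_0<2n^{-\theta}\}$, which has volume $O(1/\ell)$ by (A3). The other bad cubes have total volume at most $n^{3\theta}r^2\le\ell^2n^{-\theta}$.

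Splitting the mixture at distance $10s\sqrt\ell$ shows that $|\nabla p|\le10Tp+n^{-20}$. Hence $\log(p+c_Q)$ is $10T$-Lipschitz. Suppose that $p$ leaves $[c_Q/2,2c_Q]$ at a point of $Q$. It then lies outside $[3c_Q/4,3c_Q/2]$ on a part of $Q$ of volume at least $cT^{-d}=cn^{-\theta/2}b^d$, so $Q$ is bad. Therefore $p\asymp c_Q$ on good cubes, and (5.1) follows.

There are at most $2^{\#\mathcal Q}\le e^K$ choices of $\mathcal G$. For a given $\mathcal G$, consider the Hilbert norm $(\sum_{Q\in\mathcal G}c_Q^{-1}\|\cdot\|_Q^2)^{1/2}$. The densities lie in a ball of radius $O(r)$. By Lemma 4, applied to each cube, they also lie within $O(n^{-18})$ of a subspace of dimension $O(K)$. So they can be split into $(CA)^{CK}$ sets of diameter at most $r/A$.

Subdivide these sets so that $|p-p'|\le2n^{-10}$ on the bad cubes and $|P(U^c)-P'(U^c)|\le n^{-2}$. By Lemma 4 and the bound on the bad volume, this multiplies their number by $e^{O(K)}$. The bound on $h_U$ follows because $p,p'\asymp c_Q$ on good cubes. □

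**6. Prior estimates.** Let $\Gamma$ be the gamma process with base measure $\alpha$. Its atoms, written as pairs (location, mass), form a Poisson process with intensity $\alpha(dz)\,u^{-1}e^{-u}\,du$. The normalized measure $\Gamma/\Gamma(\mathbb R^d)$ has law $D_\alpha$ and is independent of $\Gamma(\mathbb R^d)$. Write $\Pi_\sigma$ for the law of $p_{F,\sigma}$ when $F\sim D_\alpha$.

Let $\mu_*$ put mass $n^{-5}$ at each point of a maximal $(\ell/T)$-separated subset of $D$. It has $O(K/\ell^d)$ atoms and total mass at most $n^{-4}$. Since $\ell/T=\sigma\sqrt\ell$, we have $\phi_\sigma*\mu_*\ge n^{-6}$ on $D$.

LEMMA 7. *Let $\mu$ be a measure of mass at most 2, carried by $m$ cubes of side $\ell/T$ that lie within distance $o(1)$ of $D$. If $m\ell^d\lesssim K$, then*
$$
\Pr\big(\|\phi_\sigma*(\Gamma-\mu-\mu_*)\|\le n^{-7}\big)\ge\exp\{-C(m\ell^{d+1}+K)\}.
$$

PROOF. On each cube, Carathéodory's theorem gives a measure with $O(\ell^d)$ atoms that has the same integrals as $\mu$ over the space of Lemma 4. By the symmetry of $\phi_\sigma(x-z)$, this replacement changes $\phi_\sigma*\mu$ uniformly by $O(n^{-20})$. Both functions have negligible mass at distance more than 1 from $D$, so the change in $\|\cdot\|$ is $O(n^{-19})$.

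Add $\mu_*$. The atoms now occupy $N\lesssim m\ell^d+K/\ell$ cells $I_j$ of a grid of mesh $n^{-10}$, with $N\le n$. Let $u_j$ be the mass in $I_j$. Require that $0\le\Gamma(I_j)-u_j\le n^{-10}$ for every $j$, and that $\Gamma$ give mass at most $n^{-10}$ to the complement of the cells. These events are independent. Each has probability at least $n^{-C}$, because $\alpha(I_j)\ge n^{-C}$. On their intersection the error is $O(n^{-8})$. □

COROLLARY 1. *We have $\Pi_\sigma(B(C\varepsilon))\ge e^{-CK\ell}$. The same bound holds for the law of $p_{F,\Sigma}$, whenever all eigenvalues of $\sigma^2\Sigma^{-1}$ lie in $[1,1+n^{-10}]$.*

PROOF. Apply Lemma 7 to $\mu_0$, with $m\ell^d\lesssim K$. On the resulting event, $g=\phi_\sigma*\Gamma$ satisfies (4.5) with $s=C\varepsilon$, by Lemma 3 and (4.4). So does $\phi_\Sigma*\Gamma$, since $\|\phi_\Sigma-\phi_\sigma\|\lesssim n^{-9}$. Apply Lemma 5. □

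The next lemma shows that moving and reweighting $N$ atoms costs only a factor $C^N$.

LEMMA 8. *Let $\tau=\infty$, and let $O$ be a fixed neighborhood of $D$ on which $\alpha'$ is bounded away from zero and infinity. Let $W\subset O$, and let $S:W\to O$ and $v:W\to[0,2]$ be measurable, with $S_*(\lambda|_W)\le2\lambda$. For an independent copy $\Gamma'$ of $\Gamma$, put*
$$
\Gamma^*=S_*(v\Gamma|_W)+\Gamma'.
$$
*Let $\mathcal H$ be a measurable set of functions with integrals at most 3, and let $\mathcal H^+$ be its $n^{-7}$-neighborhood for $\|\cdot\|$. Then, for every integer $N\ge1$,*
$$
\Pr(\phi_\sigma*\Gamma^*\in\mathcal H)\le C^N\Pr(\phi_\sigma*\Gamma\in\mathcal H^+)+(C\ell/N)^N+Ce^{-n}.
$$

PROOF. The image of $u^{-1}e^{-u}du$ under $u\mapsto vu$ is $u^{-1}e^{-u/v}du$. Hence the atoms of $\Gamma^*$ form a Poisson process whose intensity lies between $\alpha(dz)u^{-1}e^{-u}du$ and $C\alpha(dz)u^{-1}e^{-u/2}du$. Call an atom small if $u<n^{-10}$, and medium if $n^{-10}\le u\le3$.

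For either process, the total mass $Z$ of the small atoms satisfies
$$
\mathrm Ee^{n^{10}Z}\le\exp\Big(C\int_0^1(e^u-1)u^{-1}du\Big).
$$
Thus $Z\le n^{-9}$ except with probability $O(e^{-n})$, and then the small atoms contribute $O(n^{-8})$ to the mixture in $\|\cdot\|$. The number of medium atoms is Poisson with mean $O(\ell)$, so it exceeds $N$ with probability at most $(C\ell/N)^N$.

If $\phi_\sigma*\Gamma^*\in\mathcal H$, no atom has mass above 3. Outside the exceptional events, therefore, there are at most $N$ medium atoms, and they alone produce a function within $O(n^{-8})$ of $\mathcal H$.

On the medium range, the ratio of the two intensities lies in $[1,C]$. So, on configurations with at most $N$ points, the law of the medium atoms of $\Gamma^*$ has density at most $C^N$ relative to that for $\Gamma$. Finally, with probability bounded away from zero and independently of its medium atoms, $\Gamma$ has $Z\le n^{-9}$ and no atom of mass above 3. □

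**7. Ratios of prior masses.** The following theorem is the key to Theorem 1.

THEOREM 4. *Suppose that $\tau=\infty$ and that* (A3) *holds. There is a constant $C_0$ such that, for every $A\ge1$, all sufficiently large $n$ and all $r\in[A\varepsilon,\ell\varepsilon]$,*
$$
\Pi_\sigma(h(p,p_0)\le r)\le e^{C_AK}\,\Pi_\sigma(B(C_0r/A)).
$$

We first bound the effect of reweighting. For a function $u(x)=\int e^{i\xi'x}m(d\xi)$, put $\|u\|_*=\int e^{20\ell|\xi|/T}|m|(d\xi)$. This is a Banach algebra norm, and it dominates the uniform norm.

LEMMA 9. *If $\mu$ is a signed measure of total variation $O(1)$ and $\sigma\le s\le\sqrt2\sigma$, then*
$$
\|\phi_s*(u\mu)\|_2\lesssim\|u\|_*(\|\phi_s*\mu\|_2+n^{-20}).
$$

PROOF. By Minkowski's inequality, it suffices to take $u(x)=e^{i\xi'x}$. The squared norm is then $(2\pi)^{-d}\int|\hat\mu(t)|^2e^{-s^2|t+\xi|^2}dt$. Put $R=10T$.

For $|t|\le R$, use $|t+\xi|^2\ge|t|^2-2R|\xi|$. This part is at most $e^{2s^2R|\xi|}\|\phi_s*\mu\|_2^2$.

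For $|t|>R$, use $|t+\xi|^2\ge R^2-2R|\xi|$ on half of the exponent. This part is $O(e^{s^2R|\xi|}n^{-50}\sigma^{-d})$. Since $s^2R\le20\ell/T$, the lemma follows. □

PROOF OF THEOREM 4. By Lemma 6 with $C_1=1$, it suffices to bound $\Pi_\sigma(\mathcal C)$ for a single class $\mathcal C$. Let $\mathcal G$ be its good cubes, and fix $p_1\in\mathcal C$. We construct maps $S$ and $v$, depending only on $\mathcal C$ and $p_1$, that improve all members of the class at once.

Choose $H$ with $e^{-H^2\eta^2/8}=1/A$. Define
$$
t=H/T,\qquad s^2=\sigma^2+t^2,\qquad\omega=\ell/T,\qquad(\rho\sigma)^{-2}=s^{-2}-\omega^{-2}.
$$
Then $\rho^{-2}=(1+H^2/\ell)^{-1}-1/\ell$, so $1<\rho\le1+C_A/\ell$. In Steps 1–3 we fix $Q\in\mathcal G$, place the origin at its center, and write $Q_j=(1-j/\ell)Q$.

*Step 1: The maps.* Put $e=(p_1-p^*)1_Q$ and
$$
f_Q=c_Q+k*((p_0-c_Q)1_{3Q}),\qquad f_1=f_Q+k*e.
$$
On $2Q$, the differences $f_Q-f$ and $\phi_\sigma*f_Q-p^*$ are negligible.

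By (4.4) and (5.1), both $e$ and $(p_0-c_Q)1_{3Q}$ have $L_1$-norm $O(n^{-\theta}c_Qb^d)$. The function $\hat k$ is bounded by $n^\eta$ and supported in $\{|\xi|\le\eta T\}$. Therefore
$$
\|f_Q/c_Q-1\|_*+\|f_1/c_Q-1\|_*\lesssim n^{21\eta-\theta}(Tb)^d=n^{21\eta-\theta/2}\to0.
$$
Replacing $f_Q$ by $f_Q(\cdot/\rho)$ does not increase this norm. By the Neumann series, the real function
$$
u(z)=\rho^{-d}f_Q(z/\rho)/f_1(z)
$$
satisfies $\|u-1\|_*\to0$.

Let $\chi=1_{Q_3}*\phi_\omega$. Then $0\le\chi\le1$. Outside $Q_2$, the supremum and the integral of $\chi$ are negligible, and on $Q_4$ the function $1-\chi$ is negligible. Define
$$
S(z)=z/\rho,\qquad v=u\chi.
$$
For large $n$ we have $0\le v\le2$. By the choice of $u$, the measure $S_*(vf_1\lambda)$ has density $\chi(\rho x)f_Q(x)$.

*Step 2: Damping the error.* Let $p=\phi_\sigma*F\in\mathcal C$ and $\nu=F-f_1\lambda$. On $Q$, up to a negligible error,
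$$
\phi_\sigma*\nu=(p-p_1)1_Q+(e-w_T*e).
$$
Both sides are bounded on $\mathbb R^d$ by a power of $n$. After convolution with $\phi_t$, the identity therefore holds on $Q_2$ up to a negligible error.

The Fourier transform of $e-w_T*e$ vanishes for $|\xi|\le\eta T/2$. For the other frequencies, $\hat\phi_t(\xi)\le1/A$. Hence
$$
(7.1)\qquad\|\phi_s*\nu\|_{Q_2}\le\Delta_Q+n^{-20},\qquad\Delta_Q=\|p-p_1\|_Q+A^{-1}\|p_1-p^*\|_Q.
$$
By (4.4) and Lemmas 3 and 6,
$$
(7.2)\qquad\Delta_Q\lesssim n^{-\theta}c_Qb^{d/2},\qquad\sum_{Q\in\mathcal G}c_Q^{-1}\Delta_Q^2\lesssim r^2/A^2.
$$

*Step 3: The transformed error.* Put $\bar s^2=\rho^2\sigma^2+\omega^2$ and $\zeta=\omega^2/\bar s^2\in(0,1)$. By the choice of $\rho$, the product formula for normal densities reads
$$
\phi_{\rho\sigma}(x-y)\phi_\omega(y-z)=\phi_{\bar s}(x-z)\phi_s(z+\zeta(x-z)-y).
$$
Integrating over $z\in Q_3$ and against $\nu(dy)$ gives
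$$
\phi_{\rho\sigma}*(\chi\nu)(x)=\int_{Q_3}\phi_{\bar s}(x-z)\,(\phi_s*\nu)(z+\zeta(x-z))\,dz.
$$
Substitute $y=x-z$ and apply Minkowski's inequality. The values $|y|>b/(2\ell)$ contribute a negligible amount, and for the others $Q_3+\zeta y\subset Q_2$. By (7.1),
$$
\|\phi_{\rho\sigma}*(\chi\nu)\|_2\lesssim\Delta_Q+n^{-20}.
$$

The total variation of $\chi\nu$ is $O(1+c_Qb^d)=O(1)$. Let $R_Q=\phi_\sigma*S_*(v\nu)$, so that $R_Q(x)=\rho^d(\phi_{\rho\sigma}*(u\chi\nu))(\rho x)$. Lemma 9 gives
$$
(7.3)\qquad\|R_Q\|_2\lesssim\Delta_Q+n^{-20}.
$$
Also $|\hat R_Q(\xi)|\lesssim e^{-\sigma^2|\xi|^2/2}$. Splitting the inversion integral at $|\xi|=10T$ and using (7.2), we obtain
$$
(7.4)\qquad\|R_Q\|_\infty\lesssim T^{d/2}\|R_Q\|_2+n^{-20}=o(c_Q).
$$

Let $\mu_Q$ be the measure with density $\chi(\rho x)f(x)1_Q(x)$. Up to negligible total variation, $S_*(v\nu)$ equals $S_*(vF|_Q)-\mu_Q$ and is carried by $Q_2$. Thus, up to a negligible error in $\|\cdot\|$,
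$$
(7.5)\qquad\phi_\sigma*S_*(vF|_Q)=\phi_\sigma*\mu_Q+R_Q1_Q.
$$

*Step 4: Filling the gaps.* Define $S$ and $v$ on $W=\bigcup_{Q\in\mathcal G}Q$, cube by cube, as above. They satisfy the conditions of Lemma 8.

The measure $\mu_1=\mu_0-\sum_{Q\in\mathcal G}\mu_Q$ is positive. Apart from negligible mass, it is carried by the sets $(1+1/\ell)Q$ with $Q$ bad and the shells $(1+1/\ell)Q\setminus(1-C_A/\ell)Q$ with $Q$ good. By Lemma 6, these can be covered by $m$ cubes of side $\ell/T$ with $m(\ell/T)^d\le C_A/\ell$, that is, with $m\ell^{d+1}\le C_AK$.

Consider the event on which

- the normalization $F$ of $\Gamma$ satisfies $p_{F,\sigma}\in\mathcal C$;
- $1\le\Gamma(\mathbb R^d)\le1+n^{-10}$;
- $\|\phi_\sigma*(\Gamma'-\mu_1-\mu_*)\|\le2n^{-7}$.

The three conditions are independent. By Lemma 7, the event has probability at least $e^{-C_AK}\Pi_\sigma(\mathcal C)$. On this event, (7.5) shows that $g=\phi_\sigma*\Gamma^*$ satisfies
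$$
\Big\|g-g_0-\sum_{Q\in\mathcal G}R_Q1_Q-\phi_\sigma*\mu_*\Big\|\lesssim n^{-7},\qquad g\ge\phi_\sigma*\Gamma'\ge\phi_\sigma*\mu_*-2n^{-7}.
$$
Recall that $g_0=c_Q(1+o(1))$ on each $Q\in\mathcal Q$, and that $\varepsilon\le r/A$. Lemma 3 and (7.2)–(7.4) now give
$$
h(g,p_0)\le Cr/A,\qquad g\ge2p_0/3\text{ on }U,\qquad g\ge n^{-6}/2\text{ on }D,
$$
with $C$ independent of $A$.

Let $\mathcal H$ be the set of nonnegative functions with these three properties. By Lemma 5, every nonnegative function in $\mathcal H^+$ belongs to $B(C_0r/A)$ after normalization. Lemma 8 yields
$$
e^{-C_AK}\Pi_\sigma(\mathcal C)\le C^N\Pi_\sigma(B(C_0r/A))+(C\ell/N)^N+Ce^{-n}.
$$
Take $N$ to be a sufficiently large multiple of $K$. Since $n^a\le K\le n^{1-a}$, the last two terms are then smaller than the lower bound $e^{-CK\ell}$ for $\Pi_\sigma(B(C_0r/A))$ given by Corollary 1. □

**8. Proof of Theorem 1.** Let $\Pi_n$ be the prior, and let $G$ be supported in $[b_1,b_2]$. For $\sigma\in[b_1\sigma_n,b_2\sigma_n]$, the quantity $\varepsilon$ of Section 4 is of the order of $\varepsilon_n$ in (2.1), and $K$ is of the order of $K_n=(\sqrt\ell/\sigma_n)^d\le n\varepsilon_n^2$.

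Integrating Corollary 1 over $\sigma$ gives $\Pi_n(B(C\varepsilon_n))\ge e^{-CK_n\ell}$. Apply Lemma 4 to a cube containing $D$. It shows that the whole model is covered by $e^{CK_n\ell}$ sets of $h_D$-diameter $O(n^{-5})$. By (3.2), the posterior converges at the rate $\max\{\varepsilon_n,\sqrt{K_n\ell/n}\}$. This proves the last assertion of the theorem.

In particular, under (A3) it remains to treat the shells
$$
\mathcal S_r=\{r/2<h(p,p_0)\le r\},\qquad r=2^jM\varepsilon_n\le\ell^{3/4}\varepsilon_n,\quad j\ge1.
$$
Apply Lemma 6 with $\sigma=b_1\sigma_n$ and $C_1=b_2/b_1$. Fix $A$ so large that its classes have $h_U$-diameter at most $r/12$ and that $2C_0^2/A^2\le1/64$. For $M$ large, Theorem 4 holds for every $\sigma$ in the support of the prior. Integration over $\sigma$ gives
$$
\Pi_n(\mathcal S_r)\le e^{C_AK_n}\Pi_n(B(C_0r/A)).
$$
By (4.1), we may use (3.2) with $W=U$ and $s=C_0r/A$. Thus
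$$
\mathrm E\,\Pi_n(\mathcal S_r\mid X_1,\dots,X_n)\le\frac{C_A}{nr^2}+2\exp(C_AK_n-nr^2/64).
$$
Since $nr^2\ge4^jM^2K_n$ and $K_n\to\infty$, the sum over $j$ tends to zero for a sufficiently large fixed $M$. □

**9. Proofs of Theorems 2 and 3.** Let $\varepsilon_n$ be as in (2.4), and put $T_n=\varepsilon_n^{-1/\beta}$. Then
$$
(9.1)\qquad n\varepsilon_n^2=\max\{V\ell\,T_n^d,\ (T_n/\sqrt\ell)^\kappa\}.
$$
The maximum is attained by the first term if $\kappa\le d$, and by the second otherwise. Fix $a$ so small that Section 4 applies to all $T\in[T_n,\ell T_n]$.

PROOF OF THEOREM 2. Corollary 1 with $T=T_n$, together with (2.3) and (9.1), gives $\Pi(B(C\varepsilon_n))\ge e^{-Cn\varepsilon_n^2}$.

We use a stick-breaking sieve as in [13]. For a constant $L$, put $m_n=\lceil Ln\varepsilon_n^2/\ell\rceil$. Let $\mathcal P_n$ consist of the $p_{F,\Sigma}$ such that $\Sigma\ge(Ln\varepsilon_n^2)^{-2/\kappa}I$ and $F$ gives mass at least $1-n^{-2}$ to some set of $m_n$ points.

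Minus the logarithm of the mass remaining after $m$ sticks is a sum of $m$ independent exponential variables with rate $\alpha(\mathbb R^d)$. So this mass exceeds $n^{-2}$ with probability at most $(C\ell/m)^m$. As $m_n$ exceeds a power of $n$, (2.2) gives $\Pi(\mathcal P_n^c)\lesssim e^{-cLn\varepsilon_n^2}$. For large $L$, (3.1) shows that
$$
(9.2)\qquad\Pi(\mathcal P_n^c\mid X_1,\dots,X_n)\to0\quad\text{in probability}.
$$

If $\Sigma$ has an eigenvalue above $n^5$, then $\int_Dp_{F,\Sigma}\le n^{-2}$. Otherwise, the atoms outside the ball of radius $n^4$ contribute at most $n^{-2}$ to this integral. Thus, up to $O(n^{-2})$ in $L_1(D)$, the members of $\mathcal P_n$ are described by $O(m_n)$ real parameters. Their ranges, and the Lipschitz constant of the parametrization, are bounded by a power of $n$. It follows that $\mathcal P_n$ is covered by $e^{Cm_n\ell}\le e^{CLn\varepsilon_n^2}$ sets of $h_D$-diameter $O(1/n)$. Apply (3.2) with $W=D$, $s=C\varepsilon_n$ and $r$ a large multiple of $\varepsilon_n$. □

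The lower bound rests on the fact that a mixture with a small bandwidth needs many atoms, even where $p_0$ is very smooth. We return to the notation of Section 4, with general $T$.

LEMMA 10. *Suppose that $\Sigma\le(\ell/T^2)I$, that $F$ gives mass at least $1-n^{-2}$ to $m$ points, and that $\|p_{F,\Sigma}-p_0\|_1\le n^{-3\theta}$. Then*
$$
m\gtrsim T^d\big(\lambda\{p_0\ge n^{-\theta}\}-o(1)\big).
$$

PROOF. Take a nonzero real Schwartz function $w_0$ with $\hat w_0$ supported in the ball of radius $1/2$. For large $R$, a positive multiple $w$ of $(R^2-|x|^2)w_0^2(x)$ has integral one. It satisfies the conditions of Lemma 2, and $w(x)\le0$ for $|x|\ge R$.

Let $k$ be the kernel associated with $w$ and $\Sigma$, and let $F'$ be the restriction of $F$ to the $m$ points. Since $w_T*F=k*p_{F,\Sigma}$,
$$
\|w_T*F'-k*p_0\|_1\lesssim n^{\eta-3\theta}.
$$
Let $Z$ be the set of $x\in E$ with $p_0(x)\ge n^{-\theta}$ that are farther than $R/(\eta T)$ from all $m$ points. On $Z$ we have $w_T*F'\le0$, whereas $k*p_0\ge n^{-\theta}/2$ by (4.3). Hence $\lambda(Z)\lesssim n^{\eta-2\theta}\to0$.

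By (4.1), also $\lambda(\{p_0\ge n^{-\theta}\}\setminus E)\le n^\theta P_0(E^c)\to0$. The rest of $\{p_0\ge n^{-\theta}\}$ is covered by $m$ balls of radius $R/(\eta T)$. □

PROOF OF THEOREM 3. If $\tau<\infty$, let $g(x)=\exp(-(1+|x|^2)^{\tau/2})$. If $\tau=\infty$, let $g(x)=\exp(-1/(1-|x|^2))1\{|x|<1\}$. For numbers $z_j\in[0,1]$, define
$$
p_0\propto g\,(1+\psi),\qquad\psi(x)=c\sum_{i=1}^d\sum_{j\ge1}z_j2^{-j\beta}\cos(2^jx_i),
$$
with $c$ so small that $|\psi|\le1/2$.

If $\beta$ is not an integer, the lacunary series $\psi$ is Hölder of order $\beta$. If $\beta$ is an integer and $\sum z_j<\infty$, it has bounded derivatives up to order $\beta$. In either case (A1) holds, with $\Lambda(x)=C(1+|x|)^\tau$ for $\tau<\infty$ and $\Lambda(x)=C(1-|x|)^{-2}$ for $\tau=\infty$. Condition (A2) holds, (A3) holds if $\tau=\infty$, and $\lambda\{p_0\ge n^{-\theta}\}\gtrsim V$.

Let $e_i$ be the $i$th unit vector. The function $\hat g$ decreases rapidly, and every other frequency of $1+\psi$ is at distance at least $2^{j-1}$ from $2^je_i$. Therefore
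$$
(9.3)\qquad\hat p_0(2^je_i)=c'z_j2^{-j\beta}+O(2^{-jN})\quad\text{for every }N,
$$
with $c'>0$.

We claim that there is a constant $C_2$ with the following property. If $C_2T_n\le2^j\le\ell T_n$ and $z_j\ge1/\ell$, then
$$
(9.4)\qquad\|p-p_0\|_1\ge c'z_j2^{-j\beta}/3\qquad\text{for all }p\in\mathcal P_n.
$$
Suppose that (9.4) fails for $p=p_{F,\Sigma}$. By (9.3), for every $i$,
$$
\exp(-4^j\Sigma_{ii}/2)\ge|\hat p(2^je_i)|\ge c'z_j2^{-j\beta}/3\ge1/n.
$$
Summing the resulting bounds on $\Sigma_{ii}$ gives $\Sigma\le(\ell/T^2)I$ with $T=2^j/\sqrt{2d}$.

If $\kappa>d$, the definition of $\mathcal P_n$ and (9.1) give $\Sigma\ge L^{-2/\kappa}(\ell/T_n^2)I$, whence $T\lesssim T_n$. If $\kappa\le d$, Lemma 10 applies, because $\|p-p_0\|_1\lesssim T^{-\beta}\le n^{-4\theta}$. It gives $VT^d\lesssim m_n\lesssim VT_n^d$, so again $T\lesssim T_n$. The implied constants do not depend on $C_2$. This is a contradiction when $C_2$ is large, and the claim follows.

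For (i), take $z_j=1$ for all $j$, and use the least $j$ with $2^j\ge C_2T_n$. The assertion follows from (9.2) and (9.4).

For (ii), we may assume by (i) that $\beta$ is an integer. We may also enlarge $\delta_n$ so that $1/\ell\le\delta_n\le1$. Choose $j_n$ with $2^{j_n}\asymp T_n\delta_n^{-1/(3\beta)}$. Pass to a subsequence along which $j_n$ is strictly increasing and $\sum\delta_n^{1/3}<\infty$. Put $z_{j_n}=\delta_n^{1/3}$ along this subsequence, and $z_j=0$ for all other $j$. The right side of (9.4) is then of the order $\delta_n^{2/3}\varepsilon_n$, which eventually exceeds $\delta_n\varepsilon_n$. Apply (9.2). □

REMARK. The compact support of $G$ in Theorem 1 cannot simply be dropped. Take $\sigma_n=n^{-1/(2\beta+d)}\sqrt\ell$, and let $G$ have density proportional to $e^{-s^2-s^{-2}}$, which satisfies the tail conditions of [7]. For $\kappa\le d$, the proofs in this section use (2.2) and (2.3) for only two purposes. They bound $\Sigma$ below by a power of $1/n$ outside a set of prior mass $e^{-cLn\varepsilon_n^2}$, and they give mass at least $e^{-Cn\varepsilon_n^2}$ to the bandwidths in Corollary 1. Both properties hold for this scaled prior. Its exact worst-case rate at compactly supported densities is therefore $(\log n/n)^{\beta/(2\beta+d)}$.
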